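# Linear Models of a Stiffened Plate in Every Scaling Regime via Γ-convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a linearly elastic plate with a stiffener, and let the thickness of the plate and the width and height of the stiffener tend to zero. For an isotropic homogeneous body with a rectangular stiffener, and dimensions given by powers of one parameter, Picchi Scardaoni and Paroni identified twenty-three candidate limit problems. They proved Γ-convergence for three and conjectured it for the others. We prove the conjecture. Our theorem needs no power law, allows anisotropic and inhomogeneous materials, and covers every Lipschitz cross-section standing on one rectangular foot. An example shows that it fails with two feet. We also prove that a single plate–beam model approximates the three-dimensional displacements and strains uniformly in the ratios of the three dimensions.

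## 1. Introduction

Panels in aircraft, ships and bridges are usually reinforced by ribs. In structural design the panel is modelled as a plate and each rib as a beam attached along a line. It is natural to ask for which proportions of the structure this description follows from three-dimensional elasticity.

For a single thin body such questions are well understood. Linear plate and beam theories were justified in [2, 3], anisotropic inhomogeneous rods in [4], and thin-walled beams in [5, 6, 7]. Junctions between thin bodies are the subject of the monograph [8], and those between plates and rods are studied in [9, 10].

Less is known about a beam attached to a plate along its whole length. Aufranc [11] considered a stiffener whose section scales like the thickness of the plate, and Licht and Weller [12] studied periodic families of stiffeners. The work closest to ours is that of Picchi Scardaoni and Paroni [1]. They take an isotropic homogeneous plate of thickness of order $\varepsilon$, with a rectangular stiffener of width of order $\varepsilon^w$ and height of order $\varepsilon^h$, where $w>0$ and $0<h<1$. They find twenty-three regimes and prove the liminf inequality in each. They construct recovery sequences separately in three regimes, and conjecture that their Theorem 6.1 holds in all of them. We know of no later result on this question.

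Here we prove the following.

- Γ-convergence holds in all twenty-three regimes (Corollary 6.1). More generally, the Γ-limit is identified for arbitrary vanishing dimensions, arbitrary bounded and coercive elastic moduli, and any section with one foot, such as a blade or a T, L or I profile (Theorem 6.1). No further regime appears.
- The same statement is false for a hat section, which has two feet (Proposition 6.1).
- One plate–beam model is asymptotically exact in all regimes at once, uniformly in the dimensions and in the normalized load (Theorem 7.2).

The scalings and the form of the junction conditions come from [1]. The estimate of the torsion angle follows [1, 5], and the minimization over cross-sectional correctors is in the spirit of [4, 6]. The main new step is one recovery construction for all regimes. A Kirchhoff–Love displacement that is suitably affine across the stiffener is already a beam displacement there. The strain still missing is supplied by planar correctors, which can be made rigid where they meet the plate at negligible cost.

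Sections 2 and 3 fix the notation and the setting. Section 4 contains the scaling and the compactness results, and Section 5 the junction conditions. The Γ-convergence theorem is proved in Section 6. Section 7 deals with minimizers and with the uniform model.

## 2. Notation

Let $I=(-L,L)$ and $\omega=I\times I$. Greek indices range over $\{1,2\}$, and $c,d$ over $\{2,3\}$. Repeated indices are not summed. We write $Eu=\frac12(\nabla u+\nabla u^T)$ and $e\odot \tilde e=\frac12(e\otimes \tilde e+\tilde e\otimes e)$, and denote by $\mathrm{Sym}$ the symmetric $3\times3$ matrices. A prime means $d/dx_1$.

Functions in $H^1_D$ vanish on $x_1=L$. Functions in $H^2_D$ vanish there together with their gradient. Unlabelled norms of functions are $L^2$ norms. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the dimensions of the body.

A field $\phi(x_2,x_3)\in\mathbb R^3$ is regarded as independent of $x_1$, which defines $E\phi$. On a connected set, $E\phi=0$ exactly when $\phi$ belongs to
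$$\mathcal R=\{(k_1,\ k_2-k_4x_3,\ k_3+k_4x_2):k\in\mathbb R^4\}.$$

We use the following standard facts on bounded connected Lipschitz domains; see [13] for Korn's inequalities.

**(K1)** For planar or three-dimensional fields vanishing on a fixed open subset, or on a fixed relatively open part of the boundary, $\|u\|_{H^1}\lesssim\|Eu\|$.

**(K2)** For planar fields and any bounded projection $P$ of $H^1$ onto $\mathcal R$, we have $\|\phi-P\phi\|_{H^1}\lesssim\|E\phi\|$. By dilation, on a rectangle $R$ with sides $s$ and $2s$ there is $r\in\mathcal R$ with
$$\|\phi-r\|_{L^2(R)}\lesssim s\|E\phi\|_{L^2(R)}.$$
Hence $\|E(\chi(\phi-r))\|_{L^2(R)}\lesssim\|E\phi\|_{L^2(R)}$ whenever $|\chi|+s|\nabla\chi|\lesssim1$.

**(T)** On a box, the traces of an $H^1$ function on slices parallel to a face are bounded in $L^2$ by its $H^1$ norm, and depend continuously on the slice. Weak $H^1$ convergence implies $L^2$ convergence of these traces, uniformly in the slice.

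## 3. General Setting

Let $S\subset\mathbb R\times(0,\infty)$ be a bounded connected Lipschitz open set such that
$$S\cap\{x_3<1\}=(-1,1)\times(0,1).\tag{1}$$
We call this rectangle the *foot*. The dimensions are $p=(t,a,b)$, with $0<t\le b\le1$ and $0<a\le\min\{1,L/2\}$. Physical points are denoted by $(x_1,z_2,z_3)$. The body is the union of a plate and a stiffener,
$$\Omega_p=\big(\omega\times(0,t)\big)\cup(I\times S_p),\qquad S_p=\{(ax_2,bx_3):(x_2,x_3)\in S\}.$$
They overlap in the *junction* $I\times(-a,a)\times(0,t)$. The rest of the plate consists of two *wings*. The body is clamped at $x_1=L$, so displacements belong to $V_p=H^1_D(\Omega_p;\mathbb R^3)$.

Put $\hat\Omega=\omega\times(0,1)$ and $\check\Omega=I\times S$. Let $\hat f(x,\cdot)$ and $\check f(x,\cdot)$ be quadratic forms on $\mathrm{Sym}$, measurable in $x\in\hat\Omega$ and $x\in\check\Omega$ respectively, with
$$C^{-1}|A|^2\le\hat f(x,A),\ \check f(x,A)\le C|A|^2.$$
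The stored-energy density is $\check f(x_1,z_2/a,z_3/b,Eu)$ in the stiffener and $\hat f(x_1,z_2,z_3/t,Eu)$ in the wings. We denote by $\mathcal W_p(u)$ the stored energy divided by $t$.

Set $\delta=\max\{a,b\}$, $\kappa=\sqrt{ab/t}$, $\tau=t/b$, and
$$\Lambda_p=\operatorname{diag}(1,\lambda^p_2,\lambda^p_3)=\operatorname{diag}\Big(1,\frac a\delta,\frac b\delta\Big),\qquad \rho^p=\Big(\kappa,\ \kappa a,\ \frac{\kappa b}t,\ \frac{\kappa ab}{t\delta}\Big).$$
The four entries of $\rho^p$ compare the stiffener with the plate in extension, lateral bending, vertical bending and torsion. They satisfy
$$\rho_2^p=a\rho_1^p,\qquad\rho_1^p=\tau\rho_3^p,\qquad\rho_4^p=\lambda_2^p\rho_3^p=(\rho_1^p)^3/\delta,\qquad(\rho_3^p)^2=a/\tau^3.\tag{2}$$

For a sequence $(p_n)$ we write $\rho^n,\Lambda_n,\lambda_c^n,\mathcal W_n$, and omit the index on $t,a,b,\delta,\kappa,\tau$. The sequence is *regular* if
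$$\delta\to0,\qquad\rho^n\to\rho\in[0,\infty]^4,\qquad\Lambda_n\to\Lambda=\operatorname{diag}(1,\lambda_2,\lambda_3).$$
Every sequence with $\delta\to0$ has a regular subsequence. For a regular sequence, $\max\{\lambda_2,\lambda_3\}=1$, and (2) gives
$$\begin{aligned}&\rho_2>0\Rightarrow\rho_1=\infty,&&\rho_1>0\Rightarrow\rho_3=\rho_4=\infty,\\&\rho_3>0\Rightarrow\tau\to0,&&\rho_3=0\Rightarrow\rho=0.\end{aligned}\tag{3}$$

## 4. The Scaled Problem

Let $\hat Q=\operatorname{diag}(1,1,t)$ and $\check Q=\operatorname{diag}(1,a,b)$. For $u\in V_p$ define, on $\hat\Omega$ and $\check\Omega$ respectively,
$$\hat u(x)=\hat Qu(\hat Qx),\qquad\check u(x)=\kappa\check Qu(\check Qx).$$
The scaled strains and the scaled torsion angle are
$$\hat E[u]=(Eu)\circ\hat Q=\hat Q^{-1}(E\hat u)\hat Q^{-1},\qquad\check E[u]=\kappa(Eu)\circ\check Q=\check Q^{-1}(E\check u)\check Q^{-1},$$
$$\vartheta[u]=\frac{\partial_2\check u_3-\partial_3\check u_2}{2\delta}.$$
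We omit $[u]$ when no confusion can arise. With
$$\mathcal Q(A,B)=\int_{\hat\Omega}\hat f(x,A)\,dx+\int_{\check\Omega}\check f(x,B)\,dx,$$
a change of variables gives $\mathcal W_p(u)=\mathcal Q(\mathbf 1_{\{|x_2|>a\}}\hat E,\check E)$ and
$$\|\hat E\|_{L^2(\hat\Omega\cap\{|x_2|<a\})}=\|\check E\|_{L^2(\check\Omega\cap\{x_3<\tau\})}.\tag{4}$$
Hence, by (K1),
$$\|\hat u\|_{H^1}+\|\check u\|_{H^1}\lesssim\|\hat E\|+\|\check E\|\lesssim\mathcal W_p(u)^{1/2}.\tag{5}$$

**Lemma 4.1.** *For $u\in V_p$ there are $\eta_2,\eta_3,\theta\in H^1_D(I)$ and $\zeta_2,\zeta_3\in H^1(\check\Omega)$ such that*
$$\check u_2=\eta_2-\delta\theta x_3+\delta^2\zeta_2,\qquad\check u_3=\eta_3+\delta\theta x_2+\delta^2\zeta_3,\tag{6}$$
$$\|\theta\|_{H^1(I)}+\|\zeta_c\|_{L^2(I;H^1(S))}\lesssim\|\check E\|,\qquad\|\vartheta-\theta\|_{L^2(\check\Omega)}\lesssim\delta\|\check E\|.$$

*Proof.* Fix $\psi\in C_c^\infty(S)$ with integral one, and put
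$$\theta=\int_S\psi\vartheta=\frac1{2\delta}\int_S(\partial_3\psi\,\check u_2-\partial_2\psi\,\check u_3)\in H^1_D(I).$$
Choose $\eta_c$ so that the functions $\zeta_c$ defined by (6) have zero mean on $S$. Since $|(E\check u)_{cd}|\le\delta^2|\check E|$, the bound on $\zeta_c$ follows from (K2) on each section. Moreover $\vartheta-\theta=\frac\delta2(\partial_2\zeta_3-\partial_3\zeta_2)$.

Finally, the identity $\partial_1(\partial_2\check u_3-\partial_3\check u_2)=2\partial_2(E\check u)_{13}-2\partial_3(E\check u)_{12}$ gives
$$\theta'=\int_S\big(\lambda_2^p\,\partial_3\psi\,\check E_{12}-\lambda_3^p\,\partial_2\psi\,\check E_{13}\big),$$
which bounds $\theta$. ∎

The limit fields are
$$v\in\hat V=H^1_D(\omega)^2\times H^2_D(\omega),\qquad\xi\in\check V=H^1_D(I)\times H^2_D(I)^2\times H^1_D(I),$$
where $\xi_4$ is the torsion angle. They generate the Kirchhoff–Love and Bernoulli–Navier displacements
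$$\mathrm{KL}(v)=(v_1-x_3\partial_1v_3,\ v_2-x_3\partial_2v_3,\ v_3),\qquad\mathrm{BN}(\xi)=(\xi_1-x_2\xi_2'-x_3\xi_3',\ \xi_2,\ \xi_3).$$
We write $\mathcal S_pu=(\hat u,\check u,\vartheta)$ and $\mathcal S(v,\xi)=(\mathrm{KL}(v),\mathrm{BN}(\xi),\xi_4)$. These are elements of
$$\mathcal X=H^1(\hat\Omega)^3\times H^1(\check\Omega)^3\times L^2(\check\Omega)\ \subset\ \mathcal H=L^2(\hat\Omega)^3\times L^2(\check\Omega)^3\times L^2(\check\Omega).$$

**Lemma 4.2.** *Let $(p_n)$ be regular and $\sup_n\mathcal W_n(u_n)<\infty$. Along a subsequence:*

- *$\mathcal S_nu_n\to\mathcal S(v,\xi)$ weakly in $\mathcal X$ and strongly in $\mathcal H$, for some $(v,\xi)\in\hat V\times\check V$;*
- *$\theta_n\rightharpoonup\xi_4$ in $H^1(I)$;*
- *$(\hat E_n,\check E_n)\rightharpoonup(A,B)$ in $L^2$, for some pair $(A,B)$.*

*If the strains converge strongly, then $\mathcal S_nu_n$ converges strongly in $\mathcal X$.*

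*Proof.* By (5) and Lemma 4.1 we may extract weak limits, and Rellich's theorem gives strong convergence in $\mathcal H$. The entries $(E\hat u_n)_{i3}$ are $O(t)$ in $L^2$, and all entries of $E\check u_n$ except the $11$ entry are $O(\delta)$. Integrating the limit equations and using the boundary condition gives the forms $\mathrm{KL}(v)$ and $\mathrm{BN}(\xi)$. The last assertion follows from (K1), because $E\hat u_n=\hat Q\hat E_n\hat Q$ and $E\check u_n=\check Q\check E_n\check Q$. ∎

## 5. The Junction Conditions

In this section $u_n$ and $(v,\xi)$ are as in Lemma 4.2, and we may assume $\tau\to\bar\tau\in[0,1]$. Define the traces
$$\Gamma v=(v_1,\ v_2,\ v_3,\ \partial_2v_3)\big|_{x_2=0}.$$
By convention, **an equation $X=\rho_iY$ with $\rho_i=\infty$ means $Y=0$.**

Fix $\chi_2\in C_c^\infty(-1,1)$ and $\chi_3\in C_c^\infty(0,1)$, each with integral one and symmetric about the midpoint of its interval. For a function $g$ on the junction, set
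$$\langle g\rangle(x_1)=\iint g(x_1,ax_2,tx_3)\,\chi_2(x_2)\chi_3(x_3)\,dx_2\,dx_3 .$$

### 5.1 Conditions on the Displacements

**Lemma 5.1.** *We have $\xi_3=\rho_3\Gamma_3v$ and*
$$\xi_1-\tfrac{\bar\tau}2\xi_3'=\rho_1\big(\Gamma_1v-\tfrac12(\Gamma_3v)'\big),\qquad\xi_2=\rho_2\big(\Gamma_2v-\tfrac12\Gamma_4v\big).$$

*Proof.* We drop the index $n$ on $u_n$. Express $\langle u\rangle$ through $\hat u(x_1,ax_2,x_3)$. By (T), in $L^2(I)$,
$$\big(\langle u_1\rangle,\langle u_2\rangle,t\langle u_3\rangle\big)\to\big(\Gamma_1v-\tfrac12(\Gamma_3v)',\ \Gamma_2v-\tfrac12\Gamma_4v,\ \Gamma_3v\big).$$
Expressing it through $\check u(x_1,x_2,\tau x_3)$ instead, we get
$$\kappa\big(\langle u_1\rangle,a\langle u_2\rangle,b\langle u_3\rangle\big)\to\big(\xi_1-\tfrac{\bar\tau}2\xi_3',\ \xi_2,\ \xi_3\big).$$
The $i$-th component of the second sequence is $\rho_i^n$ times that of the first. ∎

### 5.2 Condition on the Torsion Angle

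**Lemma 5.2.** *We have $\xi_4=\rho_4\Gamma_4v$.*

*Proof.* Integration by parts in $x_3$ and (T) give
$$Y_n:=-t\langle\partial_3u_2\rangle=\iint\hat u_2(x_1,ax_2,x_3)\,\chi_2\,\partial_3\chi_3\ \to\ \Gamma_4v\quad\text{in }L^2(I).$$
Likewise, (6), integration by parts in $x_2$, and (T) on each section give
$$X_n:=t\rho_4^n\langle\partial_2u_3\rangle=\theta_n-\delta\iint\zeta_3(x_1,x_2,\tau x_3)\,\partial_2\chi_2\,\chi_3\ \to\ \xi_4\quad\text{in }L^2(I).$$
Since $\|Eu\|^2_{L^2(\Omega_p)}\lesssim t$, the Cauchy–Schwarz inequality yields
$$\|X_n/\rho_4^n-Y_n\|=2t\,\|\langle(Eu)_{23}\rangle\|\lesssim t\,a^{-1/2}.$$
This bound need not tend to zero. However, $\rho_4^n\le\kappa a/t\le(a/t)^{3/2}$, so
$$\min\{1,\rho_4^n\}\le(\rho_4^n)^{1/3}\le(a/t)^{1/2}.$$
Therefore $\min\{1,\rho_4^n\}\,\|X_n/\rho_4^n-Y_n\|\lesssim t^{1/2}\to0$. This proves the claim both for finite and for infinite $\rho_4$. ∎

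### 5.3 The Possible Regimes

Define the closed subspace
$$\mathcal A_\rho=\{(v,\xi)\in\hat V\times\check V:\ \xi_i=\rho_i\Gamma_iv\ \text{ for }i=1,\dots,4\}.$$

**Lemma 5.3.** *The limit $(v,\xi)$ belongs to $\mathcal A_\rho$.*

*Proof.* We use (3) to remove the extra terms in Lemma 5.1. Either $\bar\tau=0$, or $\rho_3=0$ and then $\xi_3=0$. So $\bar\tau\xi_3'=0$. If $\rho_1>0$, then $\rho_3=\infty$ and $\Gamma_3v=0$. If $\rho_2>0$, then $\rho_4=\infty$ and $\Gamma_4v=0$. ∎

**Remark 5.1.** Classify regular sequences according to whether each $\rho_i$, and $\lim a/b$, is zero, finite and positive, or infinite.

If $a/b\to0$, then by (2) a positive entry in the list $(\rho_2,\rho_1,\rho_4,\rho_3)$ forces the later entries to be infinite. This leaves nine patterns. Otherwise $\rho_3=\rho_4/\lambda_2$, and the list $(\rho_2,\rho_1,\rho_4)$ leaves seven patterns for finite $\lim a/b$ and seven for infinite $\lim a/b$.

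For $t\sim\varepsilon$, $a\sim\varepsilon^w$, $b\sim\varepsilon^h$ and $2k=w+h-1$, we have
$$\rho^n\sim\big(\varepsilon^k,\ \varepsilon^{k+w},\ \varepsilon^{k+h-1},\ \varepsilon^{k+\max\{w,h\}-1}\big).$$
All patterns occur on the segments $w=2h$, $w=h$ and $w=h/2$, with $0<h<1$. Thus arbitrary sequences produce exactly the twenty-three regimes of [1].

## 6. The Limit Stored Energy

Let $\mathcal N=\{E\phi:\phi\in H^1(S)^3\}$. By (K2), it is closed in $L^2(S;\mathrm{Sym})$. For $\gamma\in\mathbb R^4$ put
$$G(\gamma)=(\gamma_1-x_2\gamma_2-x_3\gamma_3)\,e_1\otimes e_1+\gamma_4\,e_1\odot(x_2e_3-x_3e_2),$$
$$\mathcal C_\Lambda(\gamma)=\{F\in L^2(S;\mathrm{Sym}):\ \Lambda F\Lambda-G(\gamma)\in\mathcal N\}.$$
This definition makes sense also when $\Lambda$ is singular. Taking $\phi=\mp\gamma_4x_2x_3e_1$ shows that $\mathcal C_\Lambda(\gamma)$ contains
$$\begin{aligned}F^{(2)}_\Lambda(\gamma)&=G_{11}(\gamma)\,e_1\otimes e_1-\frac{2x_3}{\lambda_2}\gamma_4\,e_1\odot e_2&&\text{if }\lambda_2>0,\\F^{(3)}_\Lambda(\gamma)&=G_{11}(\gamma)\,e_1\otimes e_1+\frac{2x_2}{\lambda_3}\gamma_4\,e_1\odot e_3&&\text{if }\lambda_3>0.\end{aligned}\tag{7}$$

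Let $\gamma(\xi)=(\xi_1',\xi_2'',\xi_3'',\xi_4')$. A pair $(A,B)\in L^2(\hat\Omega;\mathrm{Sym})\times L^2(\check\Omega;\mathrm{Sym})$ is *compatible* with $(v,\xi)$ if
$$A_{\alpha\beta}=(E\,\mathrm{KL}(v))_{\alpha\beta},\qquad B(x_1,\cdot)\in\mathcal C_\Lambda\big(\gamma(\xi)(x_1)\big)\ \text{ for a.e. }x_1.$$
The limit energy is
$$\mathcal W_{\rho,\Lambda}(v,\xi)=\min\{\mathcal Q(A,B):(A,B)\text{ is compatible with }(v,\xi)\}$$
on $\mathcal A_\rho$, and $+\infty$ elsewhere. The unique minimizing pair is called *optimal*. Minimizing pointwise, we obtain on $\mathcal A_\rho$
$$\mathcal W_{\rho,\Lambda}(v,\xi)=\int_{\hat\Omega}\hat f_0(x,E\,\mathrm{KL}(v))\,dx+\int_Iq_\Lambda(x_1,\gamma(\xi))\,dx_1.\tag{8}$$
Here $\hat f_0$ is $\hat f$ minimized over the entries $A_{i3}$, and
$$q_\Lambda(x_1,\gamma)=\min_{F\in\mathcal C_\Lambda(\gamma)}\int_S\check f(x,F)\,dx_2\,dx_3.$$

We have $G(\gamma)\in\mathcal N$ only for $\gamma=0$. Hence $|\gamma|\lesssim\operatorname{dist}(G(\gamma),\mathcal N)\le\|F\|$ for every $F\in\mathcal C_\Lambda(\gamma)$. Together with (K1) and (7), this gives, uniformly in $\rho$ and $\Lambda$,
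$$\|(v,\xi)\|_{\hat V\times\check V}\lesssim\|A\|+\|B\|,\qquad\mathcal W_{\rho,\Lambda}(v,\xi)\lesssim\|(v,\xi)\|^2_{\hat V\times\check V}\tag{9}$$
for compatible pairs and on $\mathcal A_\rho$, respectively. In particular, a compatible pair determines $(v,\xi)$.

**Lemma 6.1.** *The pair $(A,B)$ of Lemma 4.2 is compatible with $(v,\xi)$.*

*Proof.* The claim on $A$ follows from $\hat E_{\alpha\beta}=(E\hat u)_{\alpha\beta}$. For $B$, put $\zeta_1=\delta^{-1}(\check u_1+x_2\eta_2'+x_3\eta_3')$. By (6),
$$\Lambda_n\check E_n\Lambda_n=\partial_1\check u_1\,e_1\otimes e_1+G(0,0,0,\theta_n')+E[\zeta(x_1,\cdot)]+\delta\,e_1\odot(0,\partial_1\zeta_2,\partial_1\zeta_3).$$
Multiply by $\varphi\in C_c^\infty(I)$ and integrate in $x_1$. The third term gives an element of $\mathcal N$. The fourth is $O(\delta)$ in $L^2(S)$ after integration by parts. Since $\mathcal N$ is weakly closed,
$$\int_I\varphi\,\big(\Lambda B\Lambda-G(\gamma(\xi))\big)\,dx_1\in\mathcal N$$
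for every $\varphi$, which proves the claim. ∎

The next three lemmata prepare the recovery sequence. Throughout, $(p_n)$ is regular.

**Lemma 6.2.** *Every $F\in\mathcal C_\Lambda(\gamma)$ is the strong $L^2$ limit of a sequence $F_n\in\mathcal C_{\Lambda_n}(\gamma)$.*

*Proof.* By (7) we may assume $\gamma=0$. The fields that can be approximated form a closed subspace. If $\Lambda$ is invertible, take $F_n=\Lambda_n^{-1}\Lambda F\Lambda\Lambda_n^{-1}$.

Suppose $\lambda_2=0$; the case $\lambda_3=0$ is symmetric. For large $n$, $\Lambda_n=\operatorname{diag}(1,\lambda,1)$ with $\lambda\to0$. The field $\Lambda F\Lambda\in\mathcal N$ has vanishing second row and column, so it belongs to every such $\mathcal C_{\Lambda_n}(0)$.

It remains to approximate fields whose only nonzero entries are in the second row and column. By density, we may take these entries in $C_c^\infty(S)$. Set
$$\phi_n(x_2,x_3)=\int_{-\infty}^{x_2}\big(2\lambda F_{12},\ \lambda^2F_{22},\ 2\lambda F_{23}\big)(s,x_3)\,ds.$$
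Then $\Lambda_n^{-1}(E\phi_n)\Lambda_n^{-1}=F+O(\lambda)$. ∎

For smooth $g:\bar I\to\mathbb R^4$, let
$$T[g]=(g_1-x_2g_2',\ g_2,\ g_3+x_2g_4),$$
so that $\Gamma T[g]=g$. Let $\mathcal A^\circ_\rho$ consist of the pairs in $\mathcal A_\rho$ that are smooth up to the boundary, vanish near $x_1=L$, and satisfy $v=T[\Gamma v]$ in a strip around $x_2=0$.

**Lemma 6.3.** *The set $\mathcal A_\rho^\circ$ is dense in $\mathcal A_\rho$. For $(v,\xi)\in\mathcal A_\rho^\circ$ and $g=\Gamma v$, define*
$$g^n_i=\begin{cases}g_i&\text{if }\rho_i<\infty,\\\xi_i/\rho_i^n&\text{if }\rho_i=\infty,\end{cases}\qquad v^n=v+T[g^n-g],\qquad\xi_i^n=\rho_i^ng_i^n.$$
*Then $(v^n,\xi^n)\in\mathcal A_{\rho^n}$ converges to $(v,\xi)$ with all derivatives, and $v^n=T[g^n]$ in a fixed strip around $x_2=0$.*

*Proof.* The last assertions follow from the definitions, since $g_i=0$ when $\rho_i=\infty$.

For density, extend $(v,\xi)\in\mathcal A_\rho$ by zero to $x_1>L$. Average the translates $(v,\xi)(x_1+s,\cdot)$ against a mollifier supported in $\epsilon<s<2\epsilon$. This operation commutes with $\Gamma$ and converges as $\epsilon\to0$. So we may assume that $\xi$ and $g=\Gamma v$ are smooth and vanish near $L$.

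Now $\Gamma(v-T[g])=0$. The restriction of $v-T[g]$ to $x_2>0$, extended by zero to $x_2<0$ and to $x_1>L$, is therefore of class $H^1\times H^1\times H^2$. Evaluating it at $(x_1+\epsilon,x_2-\epsilon)$ and mollifying at scale $\epsilon/2$ approximates it by smooth fields that vanish near $x_2=0$ and near $x_1=L$. Treat the half $x_2<0$ in the same way, and add $T[g]$ back. ∎

The following lemma attaches a cross-sectional corrector to the plate. Put
$$N_n=\begin{cases}(-1,1)\times(0,(t+a)/b)&\text{if }\lambda_2=0,\\(-1,1)\times(0,2\tau)&\text{if }\lambda_2>0.\end{cases}$$
If $\tau\to0$, then $|N_n|\to0$, and $N_n$ lies in the foot for large $n$.

**Lemma 6.4.** *Assume $\tau\to0$. Let $\phi_n\in H^1(S)^3$ and $F_n=\Lambda_n^{-1}(E\phi_n)\Lambda_n^{-1}$ satisfy*
$$\|E\phi_n\|+\|(F_n)_{22}\|+\|(F_n)_{33}\|\le C,\qquad\|F_n\|_{L^2(N_n)}\to0.\tag{10}$$
*Let $\varphi_n\in C^\infty(\bar I)$ vanish near $L$ and be bounded in $C^2$. Then there are $w_n\in V_{p_n}$ such that*
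$$\|\hat E[w_n]\|\to0,\qquad\|\check E[w_n]-\varphi_nF_n\|\to0.$$

*Proof.* We take $n$ large. By (K2), after subtracting elements of $\mathcal R$, we may assume $\phi_n$ bounded in $H^1(S)$. Define $\Phi$ on $S_p$ by
$$\Phi(ax_2,bx_3)=\frac\delta\kappa\,\Lambda_n^{-1}\phi_n(x_2,x_3).\tag{11}$$
Then $\kappa(E\Phi)(ax_2,bx_3)=F_n(x_2,x_3)$. Thus the integral of $|E\Phi|^2$ over a subset of $S_p$ is $t$ times the integral of $|F_n|^2$ over the corresponding subset of $S$.

*Step 1: modification near the plate.* We construct an $H^1$ field $\tilde\Phi$ on the whole cross-section of the body. Denoting by $\tilde\phi,\tilde F$ the fields on $S$ that correspond to it through (11), we shall have
$$\|\tilde F-F_n\|\lesssim\|F_n\|_{L^2(N_n)},\qquad\|\tilde\phi\|_{H^1(S)}\lesssim1.\tag{12}$$

Suppose $\lambda_2=0$. Let $r\in\mathcal R$ be given by (K2) on $(-a,a)\times(t,t+a)$. Let $\chi(z_3)$ be $0$ below $t$, $1$ above $t+a$, and affine in between. Put $\tilde\Phi=\chi(\Phi-r)$ in $S_p$ and $\tilde\Phi=0$ in the plate. The first bound in (12) follows from (K2). The second follows from (K1), because $E\tilde\phi=\Lambda_n\tilde F\Lambda_n$ is bounded and $\tilde\phi$ vanishes on the base of the foot.

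Suppose $\lambda_2>0$. Then $\delta\lesssim a$ and $t/a\to0$. Let
$$R^\pm=\{a-t<\pm z_2<a,\ 0<z_3<2t\},$$
and let $r^\pm\in\mathcal R$ be given by (K2) on $R^\pm$. Choose $\chi^\pm:S_p\to[0,1]$ with $|\nabla\chi^\pm|\lesssim1/t$, vanishing outside $R^\pm$ and with trace $1$ on $\{\pm a\}\times(0,t)$. Put
$$\tilde\Phi=\Phi-\chi^+(\Phi-r^+)-\chi^-(\Phi-r^-)\ \text{ in }S_p,\qquad\tilde\Phi=r^\pm\ \text{ in the wings}.$$
The traces agree on $\{\pm a\}\times(0,t)$. Again (12) follows from (K2) and (K1), since $\tilde\phi-\phi_n$ vanishes for $x_3>1/2$.

In this second case we also need the size of $r^\pm=(k_1,k_2-k_4z_3,k_3+k_4z_2)$. The scaled image of $R^\pm$ lies in a vertical strip of the foot of width $t/a$. With $\lambda^n_1=1$, (T) and (11) give
$$\|\Phi_i\|^2_{L^2(R^\pm)}\lesssim ab\cdot\frac{\delta^2}{(\kappa\lambda_i^n)^2}\cdot\frac ta\lesssim\frac{t^2\delta}{(\lambda_i^n)^2}.$$
Also $\|\Phi-r^\pm\|_{L^2(R^\pm)}\lesssim t^{3/2}\le t\delta^{1/2}$ by (K2). Since $r^\pm$ is affine, $\sup_{R^\pm}|r_i^\pm|\lesssim\delta^{1/2}/\lambda^n_i$. As $\lambda_2^n\gtrsim1$ and $t/\lambda_3^n\le1$, it follows that
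$$|k_1|+|k_2|+t|k_3|+t|k_4|\lesssim\delta^{1/2}.\tag{13}$$

*Step 2: passage to three dimensions.* Take $(c,d)=(2,3)$ if $\lambda_2=0$, and $(c,d)=(3,2)$ if $\lambda_2>0$. In both cases $\lambda_d^n\gtrsim1$. Define
$$w_n=\varphi_n\tilde\Phi-\varphi_n'\,z_c\tilde\Phi_c\,e_1\in V_{p_n}.$$
The tensor $M=Ew_n-\varphi_nE\tilde\Phi$ has $M_{22}=M_{23}=M_{33}=0$ and
$$M_{11}=\varphi_n'\tilde\Phi_1-\varphi_n''z_c\tilde\Phi_c,\qquad2M_{1c}=-\varphi_n'z_c\partial_c\tilde\Phi_c,\qquad2M_{1d}=\varphi_n'(\tilde\Phi_d-z_c\partial_d\tilde\Phi_c).$$
In the stiffener, these three quantities multiplied by $\kappa$ become
$$\delta\varphi_n'\tilde\phi_1-\delta^2\varphi_n''x_c\tilde\phi_c,\qquad-\delta\lambda_c^n\varphi_n'x_c\tilde F_{cc},\qquad\frac\delta{\lambda_d^n}\varphi_n'(\tilde\phi_d-x_c\partial_d\tilde\phi_c).$$
By (10) and (12), they are $O(\delta)$ in $L^2(\check\Omega)$. Hence $\|\check E[w_n]-\varphi_nF_n\|\to0$.

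In the wings, $w_n=0$ if $\lambda_2=0$. If $\lambda_2>0$, then $Ew_n=M$ there, and $|M|\lesssim\delta^{1/2}$ by (13). In the junction, $\hat E[w_n]\to0$ by (4), (10) and the convergence just proved. ∎

**Theorem 6.1.** *Let $(p_n)$ be any regular sequence. Then $\mathcal W_n$ Γ-converges to $\mathcal W_{\rho,\Lambda}$ in the following sense.*

*(a) (Liminf inequality) If $u_n\in V_{p_n}$ and $\mathcal S_nu_n\rightharpoonup\mathcal S(v,\xi)$ in $\mathcal X$, then*
$$\liminf_n\mathcal W_n(u_n)\ge\mathcal W_{\rho,\Lambda}(v,\xi).$$

*(b) (Recovery sequence) For every $(v,\xi)\in\mathcal A_\rho$ there are $u_n\in V_{p_n}$ such that $\mathcal S_nu_n\to\mathcal S(v,\xi)$ strongly in $\mathcal X$, the scaled strains converge strongly to the optimal pair, and*
$$\lim_n\mathcal W_n(u_n)=\mathcal W_{\rho,\Lambda}(v,\xi).$$

*Proof.* **(a)** We may pass to a subsequence along which the liminf is a finite limit and Lemma 4.2 applies. By Lemmata 5.3 and 6.1, $(v,\xi)\in\mathcal A_\rho$ and $(A,B)$ is compatible with it. Moreover $(\mathbf 1_{\{|x_2|>a\}}\hat E_n,\check E_n)\rightharpoonup(A,B)$. Weak lower semicontinuity of $\mathcal Q$ gives the inequality.

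**(b)** Let $\mathcal Z$ be the set of strong $L^2$ limits of sequences $(\hat E[u_n],\check E[u_n])$ with $u_n\in V_{p_n}$. It is a linear space, and it is closed by a diagonal argument. We show that it contains all optimal pairs.

*Step 1: $(A,0)\in\mathcal Z$ whenever $A_{\alpha\beta}=0$.* By density, let $A_{i3}\in C_c^\infty(\hat\Omega\setminus\{x_2=0\})$. In the plate set
$$\hat u_n=\int_0^{x_3}\big(2tA_{13},\ 2tA_{23},\ t^2A_{33}\big)(x_1,x_2,s)\,ds.$$
For large $n$ this vanishes in the junction, and we extend it by zero to the stiffener. Then $\hat E[u_n]=A+O(t)$ and $\check E[u_n]=0$.

*Step 2: if $\rho_3>0$, then $(0,B)\in\mathcal Z$ for all $B\in L^2(I;\mathcal C_\Lambda(0))$.* Here $\tau\to0$ by (3). By linearity and density, let $B=\varphi F$ with $\varphi\in C_c^\infty(I)$ and $F\in\mathcal C_\Lambda(0)$. Take $F_n\to F$ from Lemma 6.2. Strong convergence and $|N_n|\to0$ imply (10), so Lemma 6.4 applies.

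*Step 3: the principal part.* Take $c=2$ if $\lambda_2>0$ and $c=3$ otherwise. We claim that
$$\big(E\,\mathrm{KL}(v),\ F_\Lambda^{(c)}(\gamma(\xi))\big)\in\mathcal Z\qquad\text{for all }(v,\xi)\in\mathcal A_\rho.\tag{14}$$
This pair depends continuously on $(v,\xi)$, so we may assume $(v,\xi)\in\mathcal A^\circ_\rho$. With $v^n,g^n,\xi^n$ from Lemma 6.3, define on the *whole* body
$$U_n=\Big(v^n_1-\frac{z_3}t\partial_1v_3^n,\ \ v_2^n-\frac{z_3}t\partial_2v_3^n,\ \ \frac{v_3^n}t\Big),$$
where $v^n$ is evaluated at $(x_1,z_2)$. Then $\hat E[U_n]=E\,\mathrm{KL}(v^n)\to E\,\mathrm{KL}(v)$.

For large $n$ the stiffener lies over the strip where $v^n=T[g^n]$. Using $\xi_i^n=\rho_i^ng_i^n$, we find
$$\check U_n=\mathrm{BN}(\xi^n)+\delta\big(-x_2x_3(\xi_4^n)',\ -x_3\xi_4^n,\ x_2\xi_4^n\big),$$
$$\check E[U_n]=F^{(2)}_{\Lambda_n}(\gamma(\xi^n))-\delta x_2x_3(\xi_4^n)''\,e_1\otimes e_1.$$
If $\lambda_2>0$, this proves (14). If $\rho_3=0$, then $\xi=0$ and $\xi_4^n/\lambda_2^n=\rho_3^ng_4\to0$ with all derivatives. So $\check E[U_n]\to0$, and (14) holds again.

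It remains to treat $\rho_3>0$ and $\lambda_2=0$. Then $\tau\to0$, and $\delta=b$ for large $n$. We correct the warping of the section. Put
$$\sigma_n=\min\{1,\rho_4^n\},\qquad\phi_n=2\sigma_nx_2x_3\,e_1,\qquad\varphi_n=(\xi_4^n)'/\sigma_n.$$
The functions $\varphi_n$ are bounded in $C^2$. Indeed, $\varphi_n=\max\{1,\rho_4^n\}\,g_4'$ if $\rho_4<\infty$, and eventually $\varphi_n=\xi_4'$ if $\rho_4=\infty$. Moreover,
$$F_n=2\sigma_n\Big(\frac ba\,x_3\,e_1\odot e_2+x_2\,e_1\odot e_3\Big).$$
Since $\sigma_n\le1$ and $\sigma_n^2\le(\rho_4^n)^2=a^3b/t^3$,
$$\|F_n\|^2_{L^2(N_n)}\lesssim\frac{t+a}b+\sigma_n^2\,\frac{t^3+a^3}{a^2b}\le\frac{t+a}b+a+\frac ab\to0.$$
Thus (10) holds. Let $w_n$ be given by Lemma 6.4. Since
$$\varphi_nF_n=F^{(3)}_{\Lambda_n}(\gamma(\xi^n))-F^{(2)}_{\Lambda_n}(\gamma(\xi^n)),$$
the sequence $U_n+w_n$ proves (14).

*Step 4: conclusion.* If $\rho_3>0$, the optimal pair differs from (14) by pairs of the kinds treated in Steps 1 and 2. If $\rho_3=0$, then $\xi=0$, the optimal $B$ is zero, and Step 1 suffices.

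So there are $u_n$ whose scaled strains converge strongly to the optimal pair, and their energies converge to $\mathcal W_{\rho,\Lambda}(v,\xi)$. By Lemmata 4.2 and 6.1, every subsequence of $\mathcal S_nu_n$ has a further subsequence converging strongly in $\mathcal X$. Its limit has the optimal pair among its compatible pairs, so by (9) it is $\mathcal S(v,\xi)$. ∎

**Corollary 6.1.** *Theorem 6.1 of [1] holds for all $w>0$ and $0<h<1$, that is, in all twenty-three regimes.*

*Proof.* Take $S=(-1,1)\times(0,1)$ and $t=T\varepsilon$, $a=W\varepsilon^w$, $b=H\varepsilon^h$, with $T,W,H$ the constants of [1]. This sequence is regular. Our scaled fields and energy differ from those of [1] only by fixed dilations and constant factors. The junction conditions of [1] contain the extra terms removed in Lemma 5.3, so they define $\mathcal A_\rho$. The plate energies agree by definition.

For an isotropic homogeneous density $f$, with Young modulus $\mathsf E$, shear modulus $\mu$ and Poisson ratio $\nu$,
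$$f(F)\ge\tfrac{\mathsf E}2F_{11}^2+2\mu(F_{12}^2+F_{13}^2).$$
Equality holds when $F_{22}=F_{33}=-\nu F_{11}$ and $F_{23}=0$. This choice is admissible, because every affine symmetric $2\times2$ field is the strain of a planar displacement. Hence
$$q_\Lambda(\gamma)=\frac{\mathsf E}2\int_S(\gamma_1-x_2\gamma_2-x_3\gamma_3)^2+\frac\mu2J_\Lambda\gamma_4^2.$$

If $w=h$, then
$$J_\Lambda=\min_{g\in H^1(S)}\int_S\lambda_2^{-2}(\partial_2g-x_3)^2+\lambda_3^{-2}(\partial_3g+x_2)^2,$$
which is Saint-Venant's torsion problem.

If $w>h$, then $\lambda_2=0$. The entry $F_{12}$ is free, and
$$F_{13}=\gamma_4x_2+\tfrac12\partial_3g,\qquad g\in H^1(S),\quad\partial_2g=0.\tag{15}$$
So $J_\Lambda=4\int_Sx_2^2$. Symmetrically, $J_\Lambda=4\int_S(x_3-\frac12)^2$ if $w<h$. These are the three stiffener energies in the lower bound of [1]. ∎

We now show that (1) cannot simply be dropped. If the stiffener has two feet, the plate closes a cell, which may carry a circulating shear flow as in Bredt's theory (compare [7]).

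**Proposition 6.1.** *Let $D=(-3,3)\times(0,2)$ and $S=D\setminus([-1,1]\times[0,1])$. Let the body be isotropic and homogeneous, with $(t,a,b)=(\varepsilon,\varepsilon^{2/3},\varepsilon^{1/6})$. Let $\xi=(0,0,0,\xi_4)\in\check V$ be nonzero. Then $(0,\xi)\in\mathcal A_\rho$, but*
$$\liminf_n\mathcal W_n(u_n)>\mathcal W_{\rho,\Lambda}(0,\xi)\qquad\text{whenever }\mathcal S_nu_n\rightharpoonup\mathcal S(0,\xi).$$

*Proof.* Here $\rho=(\infty,0,\infty,\infty)$, $\lambda_2^n=\varepsilon^{1/2}$ and $\tau=\varepsilon^{5/6}$. Lemmata 4.1, 4.2 and 6.1 do not use (1). So we may assume that the energies are bounded and that $\check E_n\rightharpoonup B$, with $B$ compatible.

By strict convexity, it suffices to show that $B$ differs from the optimal field $B^*$. By (15), $B^*_{13}=\xi_4'x_2$ for $x_3>1$, while $B^*_{13}=\xi_4'(x_2\mp2)$ in the legs $1<\pm x_2<3$, $x_3<1$.

Let $K_n=S\cup((-3,3)\times(0,\tau))$. Extend $\check u$, $\check E_n$ and $\zeta_2$ to $I\times K_n$ by their defining formulas. Then $\check E_n$ is still bounded in $L^2$, and $\partial_2\zeta_2=(\lambda_2^n)^2\check E_{22}$. By (T) in the legs and Poincaré's inequality in $x_2$,
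$$\|\zeta_2\|_{L^2(I\times(-3,3)\times(0,\tau))}\lesssim\tau^{1/2}+(\lambda_2^n)^2\lesssim\tau^{1/2}.\tag{16}$$

Put
$$\psi_n=\min\{1,(3-|x_2|)/2\}\cdot\min\{1,\ 2-x_3,\ x_3/\tau\},$$
and let $\psi$ be its pointwise limit. We have $\psi_n\in H^1_0(D)$ and $\nabla\psi_n=0$ outside $K_n$. Therefore $\int_{K_n}(\partial_3\psi_n\,\partial_2\check u_1-\partial_2\psi_n\,\partial_3\check u_1)=0$, and (6) gives
$$\int_{K_n}\big(\lambda_2^n\partial_3\psi_n\check E_{12}-\partial_2\psi_n\check E_{13}\big)=\theta_n'\int_D\psi_n+\frac\delta2\,\partial_1\!\int_{K_n}(\partial_3\psi_n\,\zeta_2-\partial_2\psi_n\,\zeta_3).$$
The last integral is bounded in $L^2(I)$, by (16) and Lemma 4.1. Also $\lambda_2^n\|\partial_3\psi_n\|\lesssim\varepsilon^{1/12}$. Passing to the limit in distributions on $I$, we get
$$-\int_S\partial_2\psi\,B_{13}=\xi_4'\int_D\psi.$$
For $B^*$, the left-hand side equals $\xi_4'\int_{D\cap\{x_3>1\}}\psi$. Hence $B\ne B^*$. ∎

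## 7. Strong Convergence of Minimizers and a Uniform Model

We return to sections satisfying (1). A load is an element $\ell\in\mathcal H$. Its components are scaled body forces on the plate and on the stiffener, and a distributed couple on the stiffener. The total energies are
$$\mathcal F_p(u)=\mathcal W_p(u)-\langle\ell,\mathcal S_pu\rangle_{\mathcal H},\qquad\mathcal F_{\rho,\Lambda}(v,\xi)=\mathcal W_{\rho,\Lambda}(v,\xi)-\langle\ell,\mathcal S(v,\xi)\rangle_{\mathcal H}.$$
By (5), Lemma 4.1 and (9), each has a unique minimizer, whose stored energy is $\lesssim\|\ell\|^2$.

**Theorem 7.1.** *Let $(p_n)$ be regular and $\ell_n\rightharpoonup\ell$ in $\mathcal H$. Let $u_n$ minimize $\mathcal F_{p_n}$ with load $\ell_n$. Let $(v,\xi)$ minimize $\mathcal F_{\rho,\Lambda}$ with load $\ell$, and let $(A,B)$ be its optimal pair. Then the minima converge, and*
$$\mathcal S_nu_n\to\mathcal S(v,\xi)\ \text{ in }\mathcal X,\qquad(\hat E_n,\check E_n)\to(A,B)\ \text{ in }L^2.$$

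*Proof.* By Lemma 4.2, $\mathcal S_nu_n$ converges strongly in $\mathcal H$ along a subsequence. The work of the loads therefore converges, and the same is true along recovery sequences. By Theorem 6.1 the limit is the minimizer $(v,\xi)$, the minima converge, and $\mathcal W_n(u_n)\to\mathcal W_{\rho,\Lambda}(v,\xi)$.

The weak limit of $(\mathbf 1_{\{|x_2|>a\}}\hat E_n,\check E_n)$ is compatible, and its energy $\mathcal Q$ is at most $\mathcal W_{\rho,\Lambda}(v,\xi)$. So it equals $(A,B)$. Since $\mathcal Q^{1/2}$ is an equivalent Hilbert norm and these norms converge, the convergence is strong.

By (3), either $\tau\to0$ or $B=0$. Hence (4) shows that $\hat E_n\to0$ in the junction. Lemma 4.2 now gives strong convergence in $\mathcal X$. The limit is unique, so the whole sequence converges. ∎

A given structure has finite dimensions and does not belong to any one regime. It is therefore useful to evaluate (8) at the actual parameters $\rho^p$ and $\Lambda_p$. All $\rho_i^p$ are finite and positive, so $v$ determines $\xi$.

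The resulting model is a Kirchhoff–Love plate carrying a beam. The displacement and twist of the beam are those of the plate along $x_2=0$, and its stiffness is the Saint-Venant stiffness of the actual section $S_p$. This one model is valid in all regimes.

**Theorem 7.2.** *There is a function $\varpi$, depending only on $L$, $S$, $\hat f$ and $\check f$, with $\varpi(s)\to0$ as $s\downarrow0$, such that the following holds for all dimensions $p$ and all loads $\ell$. Let $u_p$ minimize $\mathcal F_p$. Let $(v_p,\xi_p)$ minimize $\mathcal F_{\rho^p,\Lambda_p}$, with optimal pair $(A_p,B_p)$. Then*
$$\|\mathcal S_pu_p-\mathcal S(v_p,\xi_p)\|_{\mathcal X}+\|\hat E[u_p]-A_p\|+\|\check E[u_p]-B_p\|\le\varpi(\max\{a,b\})\,\|\ell\|_{\mathcal H}.$$

*Proof.* The left-hand side is homogeneous in $\ell$ and is $\lesssim\|\ell\|$. If the claim fails, it stays bounded away from zero along a regular sequence $p=p_n$ with loads $\ell_n\rightharpoonup\ell$, $\|\ell_n\|\le1$. By Theorem 7.1, the three-dimensional solutions converge strongly to the minimizer $(v,\xi)$ of $\mathcal F_{\rho,\Lambda}$ and to its optimal pair $(A,B)$. We show that the solutions of the plate–beam model do the same.

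Along a subsequence, $(v_p,\xi_p)\rightharpoonup(\tilde v,\tilde\xi)$ in $\hat V\times\check V$ and $(A_p,B_p)\rightharpoonup(\tilde A,\tilde B)$ in $L^2$. Continuity of $\Gamma$ gives $(\tilde v,\tilde\xi)\in\mathcal A_\rho$. Since $L^2(I;\mathcal N)$ is weakly closed, $(\tilde A,\tilde B)$ is compatible with $(\tilde v,\tilde\xi)$. Thus
$$\mathcal W_{\rho,\Lambda}(\tilde v,\tilde\xi)\le\mathcal Q(\tilde A,\tilde B)\le\liminf_n\mathcal Q(A_p,B_p).\tag{17}$$
The work of the loads converges, because $\mathcal S:\hat V\times\check V\to\mathcal H$ is compact.

Conversely, Lemma 6.2 gives $\limsup_nq_{\Lambda_n}(x_1,\gamma)\le q_\Lambda(x_1,\gamma)$, and these quadratic forms are uniformly bounded. Test the plate–beam problems with the sequences of Lemma 6.3, and use (8) and Fatou's lemma. By the density of $\mathcal A_\rho^\circ$,
$$\limsup_n\ \min\mathcal F_{\rho^n,\Lambda_n}\le\min\mathcal F_{\rho,\Lambda}.$$
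Together with (17), this gives $(\tilde v,\tilde\xi)=(v,\xi)$, $(\tilde A,\tilde B)=(A,B)$ and $\mathcal Q(A_p,B_p)\to\mathcal Q(A,B)$. Hence $(A_p,B_p)\to(A,B)$ strongly.

Finally, $E\,\mathrm{KL}(v_p)$ is the in-plane block of $A_p$, and $E\,\mathrm{BN}(\xi_p)=(B_p)_{11}\,e_1\otimes e_1$. By (K1) and Rellich's theorem, $\mathcal S(v_p,\xi_p)\to\mathcal S(v,\xi)$ in $\mathcal X$. This is a contradiction. ∎

**Remark 7.1.** The proof gives no rate for $\varpi$. We leave open the optimal rate for smooth materials, and the identification of the Γ-limit for sections with several feet.
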